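\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ort}{\Omega_g^{\rm rt}}
\newcommand{\Mgt}{M_g^{\rm tr}}
\newcommand{\Mgpl}{M_g^{\rm tr,pl}}
\newcommand{\AgV}{A_g^{\rm tr,V}}
\newcommand{\Agco}{A_g^{\rm cogr}}
\newcommand{\Aggc}{A_g^{\rm gr,cogr}}
\newcommand{\tgt}{t_g^{\rm tr}}

\begin{document}

\title{The tropical Torelli map via convex envelopes}
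\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brannetti, Melo and Viviani on the image, the fibers and the degree of the tropical Torelli map. The convex envelope of the values of a quadratic form on a lattice bends along each of its walls by a form of rank one. For a Jacobian, these forms record the edges and their lengths, and this gives the Torelli theorem. An integration by parts recovers any form from its bending forms, and this gives the Schottky theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

The tropical Torelli map $\tgt:\Mgt\to\AgV$ assigns to a tropical curve $C=(\Gamma,w,l)$ of genus $g$ its Jacobian. This is the $\GL_g(\Z)$-class of the quadratic form
$$Q_C=\sum_{e\in E(\Gamma)} l(e)\,u_e^2,$$
where $u_e$ is the linear form giving the coefficient of the edge $e$ in a homology class. The Torelli problem asks for the fibers of $\tgt$, and the Schottky problem asks for its image.

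Mikhalkin and Zharkov \cite{MZ} noticed that $\tgt$ is not injective and conjectured that it has degree one. Caporaso and Viviani \cite{CV} described the fibers for curves without weights, and deduced the conjecture conditionally on the existence of the moduli spaces. Brannetti, Melo and Viviani \cite{BMV} constructed these spaces and proved the theorem below. Some points of the construction were later corrected by Chan \cite{Cha}.

The proof in \cite{BMV} imports two substantial results. One is the Torelli theorem of \cite{CV}. The other is the description of the Voronoi cones of lattice dicings by Erdahl and Ryshkov \cite{ER}; see also \cite{DeG,Val}. Other ways of recovering a graph from its Jacobian are known. For unit lengths there are the arguments of Su--Wagner \cite{SW} and Dancso--Garoufalidis \cite{DaG}. For arbitrary lengths, Chua, Kummer and Sturmfels \cite{CKS} give a formula in terms of tropical theta constants, which amounts to computing the conorms of Conway--Sloane \cite{CS}. Conorms are also the basis of Mandelshtam's recent work on the Schottky problem \cite{Man}. Recovering the graph, however, does not show that \emph{every} form in the Voronoi cone of a Jacobian is a Jacobian. For this point, \cite{MV} and \cite{CKS} refer to \cite{ER} and \cite{Val}, respectively.

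Our purpose is to replace both imported results by two short computations with a single convex function.

\subsection{The results}

We prove the following statement, which combines Theorems 5.1.5, 5.2.4, 5.3.3 and 5.3.4 of \cite{BMV}. The notation is recalled in section \ref{S:prel}.

\begin{mainthm}
Let $g\geq 2$.
\begin{enumerate}[(i)]
\item The map $\tgt:\Mgt\to\AgV$ is a full map of stacky fans.
\item Its image is the stacky subfan $\Agco$, whose cells correspond to the simple cographic matroids of rank at most $g$.
\item We have $\tgt(C)=\tgt(C')$ if and only if the $3$-edge-connectivizations of $C$ and $C'$ are $2$-isomorphic.
\item The map $\tgt:\Mgt\to\Agco$ has degree one.
\end{enumerate}
\end{mainthm}

Here is the method. Let $\varphi_Q$ be the convex envelope of the restriction of $Q$ to $\Z^g$. Its domains of linearity form the Delaunay decomposition of $Q$, and its bending along a wall $F$ is measured by a quadratic form $q_F$ of rank one. We show that:
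\begin{enumerate}[(A)]
\item if $\Gamma$ is $3$-edge-connected, the bending forms of $Q_C$ are the forms $l(e)u_e^2$ (Proposition \ref{P:envelope});
\item every $Q$ is a positive combination of its own bending forms (Proposition \ref{P:walls}).
\end{enumerate}
By (A), the sum $Q_C$ determines its summands, which is the substance of the Torelli theorem. By (A) and (B), a form with the same walls as $Q_C$ is a positive combination of the $u_e^2$. It is therefore a Jacobian, which is the substance of the Schottky theorem.

This avoids Voronoi polytopes and zonotopes, the determination of the extreme rays of a Voronoi cone, the reconstruction of a matroid from a poset, and Whitney's description of $2$-isomorphism by moves. Beyond the construction of the two moduli spaces, the only result quoted in the proof of the Main Theorem is Menger's theorem.

The ingredients have precedents. The Delaunay decomposition of a graph is classical \cite{OS}, and its use in the Torelli problem is an idea of \cite{CV}. Periodically bending convex functions, including those attached to regular matroids, are standard in Mumford's construction \cite{EGS}. Statement (B) is an elementary form of the principle that a tropical theta divisor represents the polarization \cite{MZ}, and its proof is a computation of Poincar\'e--Lelong type \cite{Lag}. A related identity in dimension two appears in \cite{EL}. The contribution of this paper is the deduction of the theorem from (A) and (B). In particular, we do not know an earlier use of (B) to identify the Voronoi cones. Two classical combinatorial lemmas, due to Camion and to Whitney, are included with their short proofs.

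\subsection{Outline of the paper}

Section \ref{S:prel} fixes the definitions. Section \ref{S:env} proves (A) and (B) and applies them to Voronoi cones. Section \ref{S:tor} deduces the Main Theorem, and section \ref{S:planar} treats planar curves.

\section{Preliminaries}\label{S:prel}

Throughout, $g\geq2$. We use the terminology of \cite{BMV}, with stacky fans and the topology of $\AgV$ as in \cite{Cha}.

\subsection{Graphs and tropical curves}

Graphs are finite and connected, and may have loops and multiple edges. A \emph{bond} is a minimal set of edges whose removal disconnects the graph. A graph is \emph{$3$-edge-connected} if all its bonds have at least three edges. We call it \emph{$3$-connected} if it has no loops and the removal of at most two vertices never leaves more than one component. Two non-separating edges belong to the same \emph{C1-set} if they lie on the same cycles.

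The bases of the \emph{cographic matroid} $M^*(\Gamma)$ are the complements of the spanning trees, and its circuits are the bonds. Thus it has rank $b_1(\Gamma)$, and it is simple exactly when $\Gamma$ is $3$-edge-connected. A \emph{$2$-isomorphism} of graphs is a bijection of edge sets that matches their cycles. Equivalently it matches their spanning trees, so it is the same thing as an isomorphism of cographic matroids.

A \emph{tropical curve} $C=(\Gamma,w,l)$ consists of a graph, weights $w:V(\Gamma)\to\Z_{\geq0}$ and lengths $l:E(\Gamma)\to\R_{>0}$. The pair $(\Gamma,w)$ must be \emph{stable}: vertices of weight zero have valence at least $3$. The genus is $b_1(\Gamma)+|w|$, where $|w|=\sum_v w(v)$. Contracting a loop raises the weight of its vertex by one, and contracting any other edge adds the weights of its ends. Both operations preserve genus and stability.

The space $\Mgt$ is the quotient of the disjoint union of the orthants $\R_{\geq0}^{E(\Gamma)}$, over the stable $(\Gamma,w)$ of genus $g$, obtained by contracting edges of length zero and identifying isomorphic curves. The image of an open orthant is the cell $C(\Gamma,w)$.

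A \emph{$3$-edge-connectivization} $C^3=(\Gamma^3,w^3,l^3)$ of $C$ is obtained by keeping one edge $e_S$ from each C1-set $S$, giving it length $\sum_{e\in S}l(e)$, and contracting all other edges. Two tropical curves are \emph{$2$-isomorphic} if their graphs admit a $2$-isomorphism that preserves lengths.

\subsection{Quadratic forms}

Let $\Ort$ be the cone of positive semi-definite quadratic forms on $\R^g$ whose null space is rational. A form is \emph{integral} if its symmetric matrix has integer entries. The \emph{envelope} of $Q\in\Ort$ is
$$\varphi_Q(x):=\inf\sum_\lambda t_\lambda Q(\lambda),$$
where the infimum runs over the finite convex combinations $x=\sum t_\lambda\lambda$ of points of $\Z^g$. The identity $\sum t_\lambda Q(\lambda)-Q(x)=\sum t_\lambda Q(\lambda-x)$ shows that
\begin{equation}\label{E:periodic}
\varphi_Q-Q \text{ is $\Z^g$-periodic.}
\end{equation}
The graph of $\varphi_Q$ is the lower boundary of the convex hull of the points $(\lambda,Q(\lambda))$. The definition of $\AgV$ rests on the following classical fact; see \cite{Vor} or \cite[Sec. 2.2]{MV}.

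\begin{fact}
The function $\varphi_Q$ is convex and piecewise affine. The maximal domains on which it is affine are the maximal cells of a locally finite, $\Z^g$-periodic, rational polyhedral decomposition $\Del(Q)$ of $\R^g$. The classes of forms having the same $\Del(Q)$ are the relative interiors of the cones of a $\GL_g(\Z)$-invariant rational fan with support $\Ort$ and finitely many orbits.
\end{fact}

These are the \emph{Voronoi cones}. (The description by Voronoi polytopes in \cite{BMV} is to be read up to normal equivalence, and then agrees with this one; see \cite[Sec. 2.2]{MV}.) The space $\AgV$ is the set $\Ort/\GL_g(\Z)$, with the topology obtained by gluing the closed Voronoi cones. Its cells are the images of the open ones.

\subsection{Maps of stacky fans}

We recall \cite[Def. 2.1.2]{BMV}. A \emph{map of stacky fans} is a continuous map that sends each cell into a cell and is induced there by an integral linear map $L$ of the corresponding cones. It is \emph{full} if the image of each cell is a whole cell. It has \emph{degree one} if every point in a cell of maximal dimension of the target has exactly one preimage, and the map $L$ at that preimage is \emph{primitive}, meaning that only integral vectors have integral image.

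\section{Convex envelopes and Voronoi cones}\label{S:env}

\subsection{Bending forms}

A \emph{wall} of $Q\in\Ort$ is a cell $F$ of $\Del(Q)$ of codimension one. Let $u_F$ be a primitive integral linear form that is constant on $F$; it is unique up to sign. When we cross $F$ in the direction in which $u_F$ increases, the differential of $\varphi_Q$ changes by $2b_Fu_F$ for some $b_F>0$.

\begin{defi}
The \emph{bending form} of $Q$ along $F$ is $q_F:=b_Fu_F^2$.
\end{defi}

This does not depend on the sign of $u_F$. We first compute the bending forms for a class of forms that includes the Jacobians.

\begin{defi}
A finite family $U=(u_e)_{e\in E}$ of integral linear forms on $\R^g$ is \emph{unimodular} if every linearly independent subfamily extends to a $\Z$-basis of $(\Z^g)^*$. It is \emph{simple} if its members are nonzero and pairwise non-proportional. We write $M(U)$ for the matroid on $E$ given by linear independence.
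\end{defi}

The nonzero members of a unimodular family are primitive. Each of its maximal independent subfamilies is a $\Z$-basis of the group of integral forms in the span of $U$.

\begin{prop}\label{P:envelope}
Let $U$ be simple and unimodular, and let $Q=\sum l_eu_e^2$ with all $l_e>0$. Then $\Del(Q)$ is cut out by the hyperplanes $\{u_e=k\}$, for $e\in E$ and $k\in\Z$. The set of bending forms of $Q$ is $\{l_eu_e^2 : e\in E\}$.
\end{prop}

\begin{proof}
Let $p:\R\to\R$ be the convex function that equals $t^2$ at the integers and is affine between consecutive integers. Its slope increases by $2$ at each integer. It is enough to prove that $\varphi_Q$ equals
$$\psi:=\sum_{e\in E}l_e\,p(u_e).$$
Indeed, the summand indexed by $e$ bends exactly along the hyperplanes $\{u_e=k\}$, where its differential changes by $2l_eu_e$, and different summands have no hyperplane in common.

Since $\psi$ is convex and agrees with $Q$ on $\Z^g$, we have $\psi\leq\varphi_Q$. Conversely, each $x\in\R^g$ lies in a polyhedron
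$$P=\{y : k_e\leq u_e(y)\leq k_e+1\text{ for all }e\},\qquad k_e\in\Z,$$
on which $\psi$ is affine. Choose integral coordinates whose first $r$ members form a maximal independent subfamily of $U$. Then $P=P_0\times\R^{g-r}$ for a polytope $P_0\subset\R^r$. At a vertex of $P_0$, some $r$ independent forms $u_e$ take integer values, so the vertex is integral by unimodularity. Hence $x$ is a convex combination $\sum t_\lambda\lambda$ of points of $P\cap\Z^g$, and $\varphi_Q(x)\leq\sum t_\lambda\psi(\lambda)=\psi(x)$.
\end{proof}

\subsection{Recovering a form from its walls}

Fix a smooth, compactly supported function $\chi\geq0$ on $\R^g$ whose $\Z^g$-translates sum to $1$. (Take a bump function that is positive on $[0,1]^g$ and divide it by the sum of its translates.) For a wall $F$, put
$$m_F:=\frac1{\|u_F\|}\int_F\chi,$$
where the norm and the measure are the Euclidean ones. Only finitely many walls of a given form have $m_F\neq0$, and every wall has a translate with $m_F>0$.

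\begin{prop}\label{P:walls}
Every $Q\in\Ort$ satisfies $Q=\sum_F m_Fq_F$, where $F$ runs over the walls of $Q$.
\end{prop}

\begin{proof}
Fix $v\in\R^g$. We compute $I:=\int_{\R^g}\varphi_Q\,\partial_v^2\chi$ in two ways. By \eqref{E:periodic},
$$\int_{\R^g}(\varphi_Q-Q)\,\partial_v^2\chi=\int_{[0,1]^g}(\varphi_Q-Q)\,\partial_v^2\Big(\sum_{\lambda\in\Z^g}\chi(\cdot+\lambda)\Big)=0.$$
Since $\partial_v^2Q=2Q(v)$ and $\int\chi=1$, this gives $I=\int Q\,\partial_v^2\chi=2Q(v)$.

On the other hand, $\varphi_Q$ is continuous and piecewise affine, so $I=-\int\partial_v\varphi_Q\,\partial_v\chi$. Apply the divergence theorem on each maximal cell, where $\partial_v\varphi_Q$ is constant. Each wall $F$ occurs twice, with opposite normals. The normal component of $v$ is $\pm u_F(v)/\|u_F\|$, and $\partial_v\varphi_Q$ jumps by $2b_Fu_F(v)$ in the direction of increasing $u_F$. Therefore
\[I=\sum_F2b_Fu_F(v)\,\frac{u_F(v)}{\|u_F\|}\int_F\chi=2\sum_Fm_Fq_F(v).\qedhere\]
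\end{proof}

\subsection{The cone of a unimodular family}

Put $\sigma^0(U):=\{\sum l_eu_e^2 : l_e>0\}$. Part (ii) of the next theorem is the result of Erdahl and Ryshkov \cite{ER} mentioned in the introduction.

\begin{thm}\label{T:cone}
Let $U=(u_e)_{e\in E}$ be simple and unimodular.
\begin{enumerate}[(i)]
\item Suppose that $\sum l_eu_e^2=\sum l'_f(u'_f)^2$, where $(u'_f)_{f\in E'}$ is also simple and unimodular and all coefficients are positive. Then there is a bijection $\beta:E\to E'$ with $u'_{\beta(e)}=\pm u_e$ and $l'_{\beta(e)}=l_e$.
\item The set $\sigma^0(U)$ is an open Voronoi cone. It is simplicial of dimension $\#E$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Proposition \ref{P:envelope}, the summands on either side are the bending forms of the sum, each listed once. A form $lu^2$, with $l>0$ and $u$ primitive, determines $l$ and $\pm u$.

(ii) By Proposition \ref{P:envelope}, all forms in $\sigma^0(U)$ have the same Delaunay decomposition $D$. The forms $u_F$ attached to its walls are, up to sign, exactly the $u_e$. If $Q\in\Ort$ and $\Del(Q)=D$, then Proposition \ref{P:walls} writes $Q$ as a combination of the $u_e^2$ in which every coefficient is positive. So $Q\in\sigma^0(U)$. Finally, by (i) the linear map $l\mapsto\sum l_eu_e^2$ is injective on the open orthant, hence injective.
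\end{proof}

The orbit of this cone depends only on the matroid. This is Camion's uniqueness of signs (see \cite{Cam} and \cite[Sec. 10.1]{Oxl}), whose standard proof we recall.

\begin{lemma}\label{L:signs}
Let $U$ and $U'$ be unimodular families indexed by $E$, with $M(U)=M(U')$. Then there is $h\in\GL_g(\Z)$ such that $u'_e=\pm u_e\circ h$ for all $e$.
\end{lemma}

\begin{proof}
Choose a basis $B$ of the matroid. For $f\notin B$ write $u_f=\sum_{e\in B}a_{ef}u_e$, and define $a'_{ef}$ likewise. The square minor of $(a_{ef})$ with rows $I$ and columns $J$ is, up to sign, the determinant of the subfamily $(B\setminus I)\cup J$ with respect to $B$. It is thus $\pm1$ if that subfamily is a basis, and $0$ otherwise. The same holds for $(a'_{ef})$. In particular $a'_{ef}=\pm a_{ef}$.

Form a bipartite graph on $E$ by joining $e$ to $f$ when $a_{ef}\neq0$, and give this edge the sign $a_{ef}a'_{ef}$. A chordless cycle of length $2k$ determines a $k\times k$ minor with exactly two nonzero terms. These must cancel, which says that the product of the $a_{ef}$ along the cycle is $(-1)^k$. The same is true of the $a'_{ef}$. So the signs multiply to $1$ along chordless cycles and, by splitting at chords, along all cycles.

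Hence there are $\epsilon_e=\pm1$ with $a'_{ef}=\epsilon_e\epsilon_fa_{ef}$. By unimodularity, some $h\in\GL_g(\Z)$ satisfies $u_e\circ h=\epsilon_eu'_e$ for $e\in B$. Then $u_f\circ h=\sum_ea_{ef}\epsilon_eu'_e=\epsilon_fu'_f$ for $f\notin B$ as well.
\end{proof}

For a simple unimodular $U$ with matroid $M$, we may therefore write $C(M)$ for the image of $\sigma^0(U)$ in $\AgV$. By Theorem \ref{T:cone}, it is a cell of dimension $\#E$, it determines $M$ up to isomorphism, and its faces correspond to the deletions of $M$. This agrees with the notation of \cite{BMV}, because the columns of a totally unimodular matrix form a unimodular family. A deletion of $M^*(\Gamma)$ is the cographic matroid of a contraction of $\Gamma$, so the following defines a stacky subfan.

\begin{defi}
$\Agco$ is the union of the cells $C(M)$ with $M$ simple, cographic and of rank at most $g$.
\end{defi}

\section{The tropical Torelli map}\label{S:tor}

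\subsection{The map on a cell}

Let $(\Gamma,w)$ have genus $g$. Orient $\Gamma$ and identify $H_1(\Gamma,\Z)\oplus\Z^{|w|}$ with $\Z^g$. Let $u_e$ be the linear form that gives the coefficient of $e$ on the first summand and vanishes on the second. The Jacobian $\tgt(C)=\Jac(C)$ of $C=(\Gamma,w,l)$ is the class of $Q_C=\sum l(e)u_e^2$.

\begin{lemma}\label{L:graph}
\begin{enumerate}[(i)]
\item The family $(u_e)$ is unimodular, with matroid $M^*(\Gamma)$.
\item We have $u_e=0$ if and only if $e$ is separating. Two nonzero forms $u_e,u_f$ are proportional if and only if $e$ and $f$ lie in the same C1-set, and then $u_e=\pm u_f$.
\item Contracting an edge $e$ removes $u_e$ from the family and, for a suitable identification of the lattices, leaves the other forms unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The forms indexed by $B\subset E(\Gamma)$ span the dual of $H_1(\Gamma,\R)$ exactly when no cycle avoids $B$. The minimal such $B$ are the complements of spanning trees. For such a $B$, the fundamental cycles of the tree show that $(u_e)_{e\in B}:H_1(\Gamma,\Z)\to\Z^B$ is an isomorphism.

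(ii) The kernel of $u_e$ on $H_1(\Gamma,\R)$ is spanned by the cycles that avoid $e$. The nonzero $u_e$ are primitive by (i).

(iii) If $e$ is not a loop, forgetting its coefficient identifies $H_1(\Gamma,\Z)$ with $H_1(\Gamma/e,\Z)$. If $e$ is a loop, then $H_1(\Gamma,\Z)=H_1(\Gamma/e,\Z)\oplus\Z e$, and $\Z e$ accounts for the new unit of weight.
\end{proof}

By the lemma, the family $U^3=(u_{e_S})_S$ of a $3$-edge-connectivization is simple and unimodular. Its matroid $M^*(\Gamma^3)$ is the simplification of $M^*(\Gamma)$, and
\begin{equation}\label{E:three}
Q_C=\sum_S\Big(\sum_{e\in S}l(e)\Big)u_{e_S}^2=Q_{C^3}.
\end{equation}
Another choice of the edges $e_S$ changes $U^3$ only by signs. So the $2$-isomorphism class $[C^3]_2$ of $C^3$ is well defined.

\begin{thm}\label{T:map}
The map $\tgt$ is a full map of stacky fans. It sends $C(\Gamma,w)$ onto $C(M^*(\Gamma^3))$.
\end{thm}

\begin{proof}
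The map $L(l):=\sum l(e)u_e^2$ on $\R^{E(\Gamma)}$ is linear and integral. By \eqref{E:three}, it sends the open orthant onto $\sigma^0(U^3)$, which is an open Voronoi cone by Theorem \ref{T:cone}(ii). It sends the closed orthant into the closure of that cone, and by Lemma \ref{L:graph}(iii) it induces $\tgt$ on the boundary too. Thus $\tgt$ is continuous on each closed orthant, hence on $\Mgt$.
\end{proof}

\subsection{Tropical Schottky}

\begin{thm}\label{T:schottky}
The image of $\tgt$ is $\Agco$.
\end{thm}

\begin{proof}
By Theorem \ref{T:map}, the image is a union of cells of $\Agco$. Any cell of $\Agco$ has the form $C(M^*(\Gamma))$, with $\Gamma$ $3$-edge-connected and $b_1(\Gamma)\leq g$. Give one vertex weight $g-b_1(\Gamma)$ and the others weight zero. The result is stable: if there are several vertices, all have valence at least $3$, while a lone vertex of weight zero has valence $2g\geq4$. Since $\Gamma^3=\Gamma$, the cell $C(\Gamma,w)$ maps onto $C(M^*(\Gamma))$.
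\end{proof}

\subsection{Tropical Torelli}

\begin{thm}\label{T:torelli}
Two tropical curves of genus $g$ satisfy $\tgt(C)=\tgt(C')$ if and only if $[C^3]_2=[C'^3]_2$.
\end{thm}

\begin{proof}
By \eqref{E:three}, we may assume that $C=C^3$ and $C'=C'^3$. Suppose that $Q_{C'}=Q_C\circ h$ with $h\in\GL_g(\Z)$. Theorem \ref{T:cone}(i), applied to $(u_e\circ h)$ and $(u'_f)$, gives a bijection of the edges that preserves lengths and linear independence. By Lemma \ref{L:graph}(i), it is a $2$-isomorphism.

Conversely, identify the edge sets by a $2$-isomorphism that preserves lengths. Lemma \ref{L:signs} gives $h$ with $u'_e=\pm u_e\circ h$ for all $e$, and then $Q_{C'}=Q_C\circ h$.
\end{proof}

To compute the degree we need Whitney's rigidity of $3$-connected graphs. We follow the short argument usually credited to Edmonds; see \cite[Sec. 5.3]{Oxl}. The \emph{star} of a vertex is the set of edges incident to it.

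\begin{lemma}\label{L:rigid}
\begin{enumerate}[(i)]
\item If $\Gamma$ is $3$-connected, every $2$-isomorphism from $\Gamma$ to a graph $\Gamma'$ is induced by an isomorphism.
\item A $3$-regular, $3$-edge-connected graph is $3$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Identify the edge sets. Neither graph has loops, and both have the same number of vertices because they have the same spanning trees. The claim is clear if this number is at most $2$. Otherwise distinct vertices have distinct stars, and it suffices to show that every star of $\Gamma$ is a star of $\Gamma'$.

The star $S$ of a vertex $v$ is a bond of $\Gamma$, hence of $\Gamma'$. Suppose that both components of $\Gamma'\setminus S$ contain edges. As $\Gamma-v$ is connected, it has a vertex $x$ incident to edges $e_1,e_2\notin S$ that lie in different components of $\Gamma'\setminus S$. The other ends of $e_1$ and $e_2$ are joined by a path, possibly trivial, in $\Gamma-v-x$. This gives a cycle through $e_1$ and $e_2$ that avoids $S$, which is impossible in $\Gamma'$. So one component is a single vertex, whose star is $S$.

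(ii) There are no loops, since the third edge at the vertex of a loop would be separating. Suppose that the removal of a set $Z$ of at most two vertices leaves nonempty parts $X$ and $Y$ with no edge between them. Each part sends at least three edges to $Z$. Hence $\#Z=2$ and each part sends exactly three. Some $z\in Z$ receives at least two edges from $X$. Then at most two edges leave $X\cup\{z\}$, a contradiction.
\end{proof}

\begin{thm}\label{T:degree}
The map $\tgt:\Mgt\to\Agco$ has degree one.
\end{thm}

\begin{proof}
For a stable $(\Gamma,w)$ of genus $g$ we have
$$3g-3-\#E(\Gamma)=\sum_v\big(\val(v)+3w(v)-3\big).$$
Every term is nonnegative. Since $g\geq2$, the sum vanishes only if $\Gamma$ is $3$-regular and $w=0$. The cell containing $\tgt(C)$ therefore has dimension
\begin{equation}\label{E:dim}
\#E(\Gamma^3)\leq\#E(\Gamma)\leq3g-3.
\end{equation}
The bound is attained, even by a planar graph. Start with two vertices joined by three edges, and replace a vertex by a triangle $g-2$ times. Each step preserves $3$-edge-connectedness: a cut that splits the new triangle is either a star, or is larger than the cut of the previous graph obtained by moving the isolated corner across.

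Now let $\tgt(C)$ lie in a cell of dimension $3g-3$. Equality holds throughout \eqref{E:dim}, so $\Gamma=\Gamma^3$ is $3$-regular and $3$-edge-connected, and $w=0$. The same holds for every curve with the same Jacobian. By Theorem \ref{T:torelli} and Lemma \ref{L:rigid}, every such curve is isomorphic to $C$.

It remains to see that $L$ is primitive, and here we argue as in \cite{BMV}. By Menger's theorem \cite[Sec. 3.3]{Die}, two distinct vertices of a $3$-edge-connected graph are joined by three edge-disjoint paths. Apply this to the ends of an edge $e$. Two of the paths avoid $e$, and together with $e$ they form cycles $c_1,c_2$ whose only common edge is $e$. For any $l\in\R^{E(\Gamma)}$, the bilinear form of $L(l)$ takes on $(c_1,c_2)$ the value $\sum_fl(f)u_f(c_1)u_f(c_2)=\pm l(e)$. So $l$ is integral whenever $L(l)$ is.
\end{proof}

Theorems \ref{T:map}, \ref{T:schottky}, \ref{T:torelli} and \ref{T:degree} together prove the Main Theorem.

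\begin{remark}
It also follows that $\tgt$ is injective on $3$-connected curves with $w=0$. Such a curve is $3$-edge-connected. With at most three vertices, this holds because every cut is a star. With more vertices, it is the usual inequality between vertex and edge connectivity \cite[Sec. 1.4]{Die}. So Theorem \ref{T:torelli} and Lemma \ref{L:rigid}(i) apply.

This is the last assertion of \cite[Thm. 5.3.3]{BMV}, in which weights and loops have to be excluded. Indeed, take $K_4$ with six distinct lengths and place a unit weight, or a loop of fixed length, at one vertex. The four choices give non-isomorphic curves with the same Jacobian.
\end{remark}

\section{Planar tropical curves}\label{S:planar}

\subsection{The image of the planar locus}

Let $\Mgpl\subset\Mgt$ be the locus of curves with planar graph. Let $\Aggc\subset\Agco$ be the union of the cells $C(M)$ for which $M$ is also graphic. We recover \cite[Thm. 6.2.7]{BMV} by the same deduction as there. It uses Whitney's planarity criterion: $M^*(\Gamma)$ is graphic if and only if $\Gamma$ is planar \cite[Thm. 4.6.3]{Die}.

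\begin{thm}
We have $(\tgt)^{-1}(\Aggc)=\Mgpl$. The map $\Mgpl\to\Aggc$ is surjective, full and of degree one.
\end{thm}

\begin{proof}
A cell $C(M)$ determines $M$. So, by Theorem \ref{T:map}, $\tgt(C)\in\Aggc$ exactly when $M^*(\Gamma^3)$ is graphic. Adding or removing loops and parallel elements does not affect whether a matroid is graphic. The condition therefore says that $M^*(\Gamma)$ is graphic, that is, that $\Gamma$ is planar. The planar graphs in the proof of Theorem \ref{T:degree} show that $\dim\Aggc=3g-3$. The other assertions now follow from the Main Theorem.
\end{proof}

\end{document}
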